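\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{remark}[defin]{Remark}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\newcommand{\e}{\hfill $\diamond$}

\begin{document}

\title[Reduced Precovers and Convex Hulls]{Reduced Precovers of Amalgams and Convex Hulls in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stallings attached a canonical finite graph to each finitely generated subgroup of a free group, and Markus-Epstein did the same for amalgams of finite groups. The theorem behind her construction identifies the normal core of a subgroup, defined by normal forms, with its reduced precover, defined by local conditions.

We give a short proof of this theorem for arbitrary amalgams. A precover is recorded by a subtree of the Bass--Serre tree, its redundant components become leaves, and the normal core becomes a convex hull. Uniqueness follows by looking at a vertex farthest from the hull. We also show that a finiteness hypothesis, implicit in the original statement, cannot be omitted.
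\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof of the theorem on which the folding algorithm of Markus-Epstein \cite{me} rests. The model is the free group, where the Stallings graph of a finitely generated subgroup has two descriptions \cite{stal, kap-m}. It is the union of the reduced loops at the basepoint of the coset graph. It is also the only finite connected folded graph which determines the subgroup and has no vertex of degree one away from the basepoint. The first description is canonical, and the second can be checked on the output of an algorithm.

For a subgroup $H$ of an amalgam $G=G_1\ast_A G_2$, the first description leads to the \emph{normal core} of $Cayley(G,H)$. The second leads to \emph{reduced precovers}, a special kind of the precovers of Gitik \cite{gi_sep}. The Main Theorem of \cite{me} (Theorem 7.1 there) asserts that, for finitely generated $H$, the normal core is the only reduced precover determining $H$.

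This statement has to be read with a finiteness hypothesis. None is printed, but without one the uniqueness fails even for the trivial subgroup (Example~\ref{ex:infinite}). The graphs constructed in \cite{me} are finite, and the sequel \cite{me2} speaks of the unique \emph{finite} reduced precover. We ask only for finitely many monochromatic components, which for finite factors is the same thing. Our Theorem~\ref{thm:main} allows arbitrary factors and an arbitrary amalgamated subgroup. It also gives what remains true with no finiteness at all: the normal core is the smallest reduced precover.

The argument in \cite{me} works with paths. It converts paths in a precover into normal ones, compares two normal forms syllable by syllable, and reroutes normal loops through prescribed vertices and edges. Finiteness of the core is then deduced from hyperbolicity, local quasiconvexity and a fellow travelling lemma. We replace these steps by one picture. A precover $\Gamma$ gives an $H$-invariant subtree $T_\Gamma$ of the subdivided Bass--Serre tree, in which $H$ marks a set of vertices $B$. The precover is reduced exactly when $T_\Gamma$ contains $B$ and has no other leaves (Corollary~\ref{cor:reduced}), and the normal core gives the convex hull of $B$ (Lemma~\ref{lem:hull}). If $T_\Gamma$ were larger than the hull, a vertex farthest from the hull would be an unmarked leaf. The only outside result used is the Normal Form Theorem for amalgams, which is also used in \cite{me}.

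\subsection*{Other Methods}
Kharlampovich, Miasnikov and Weil \cite{kmw} define a Stallings graph for any regular language of representatives. They show that it is the least subgraph of the coset graph accepting all representatives of elements of $H$. Silva, Soler-Escriv\`a and Ventura \cite{ssv} compute cores of coset graphs of virtually free groups. Kapovich, Weidmann and Myasnikov \cite{kwm} fold graphs of groups in order to find the splitting of $H$ induced by an invariant subtree. These works concern other graphs, and we know of no proof of the theorem on reduced precovers other than the one in \cite{me}.

\section{Acknowledgments}

The theorem, the notions of normal core, redundant component and reduced precover, and the analogy between redundant components and hairs are due to Markus-Epstein \cite{me}. Precovers and the embedding in Lemma~\ref{lem:embed} are due to Gitik \cite{gi_sep}. The tree is that of Bass and Serre \cite{serre}. The smallest invariant subtree containing a base vertex is a standard tool; the closest use of it that we know is in \cite[Section 2]{kwm}. Finding a leaf at maximal distance is the usual argument for cores of graphs. Our contribution is the exact translation of the definitions of \cite{me} into the tree, which lets these familiar ideas prove the theorem.

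\section{Subgroups and Covers}

Throughout, $G=G_1\ast_A G_2$ and $H$ is a subgroup of $G$. We regard $A$, $G_1$ and $G_2$ as subgroups of $G$. The factors are generated by disjoint alphabets $X_1$ and $X_2$, and $X=X_1\cup X_2$.

The edges of our graphs are labelled by letters of $X^{\pm}$, and the reverse $\overline e$ of an edge $e$ carries the inverse letter. As in \cite{me}, paths may backtrack. We write $lab(p)$ for the element of $G$ spelled by a path $p$, and call it the label of $p$. The labels of the closed paths at a vertex $v$ of $\Gamma$ form a subgroup \fbox{$Lab(\Gamma,v)$}. A \emph{loop} is a closed path at the basepoint $v_0$, and $\Gamma$ \emph{determines} the subgroup $Lab(\Gamma,v_0)$. Embeddings and isomorphisms respect labels and basepoints.

An edge labelled in $X_i^{\pm}$ has \emph{colour} $i$. A \emph{monochromatic component} of colour $i$, or simply a \emph{component}, is a maximal connected subgraph which has at least one edge and only edges of colour $i$. A vertex of $\Gamma$ is \emph{bichromatic} if it lies in components of both colours. For a component $C$ of $\Gamma$, we denote by $VB(C)$ the set of bichromatic vertices of $\Gamma$ lying in $C$.

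The graph \fbox{$\Sigma=Cayley(G,H)$} has the cosets $Hg$ as vertices, an edge labelled $x$ from $Hg$ to $Hgx$ for each $x\in X^{\pm}$, and basepoint $v_0=H$. Graphs of this form are the \emph{covers} of $G$. Covers of $G_i$ are defined in the same way from $X_i$. The component $C$ of colour $i$ through a vertex $v$ of $\Sigma$ is a cover of $G_i$. Its vertex set is the orbit $vG_i$, which is a union of $A$-orbits, and $Lab(C,v)$ is the stabilizer of $v$ in $G_i$.

\section{Normal Forms and Normal Core}

In this section we recall the normal core and locate normal loops in the Bass--Serre tree.

\subsection*{Normal Core}
A nonempty path splits as $p=p_1\cdots p_n$ into maximal subpaths of one colour, called its \emph{syllables}. It is \emph{normal} if no syllable has its label in $A$, or if $n=1$ and $lab(p)\neq 1$. Every $h\in H\setminus\{1\}$ is the label of a normal loop in $\Sigma$. Indeed, take a loop with label $h$ and as few syllables as possible. If it has several, then none has its label in $A$, since that one could be spelled in the other colour and merged with its neighbours.

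\begin{defin}[\cite{me}]
The \underline{normal core} $\Delta$ of $\Sigma$ is the union of $v_0$ and all normal loops in $\Sigma$.
\end{defin}

A variant of this definition, which also appears in \cite{me}, is discussed in Remark~\ref{rem:induced}.

\subsection*{The Tree}
Let \fbox{$T$} be the graph with vertex set $G/G_1\sqcup G/A\sqcup G/G_2$ in which each \emph{midpoint} $gA$ is joined to the two \emph{factor vertices} $gG_1$ and $gG_2$. The group $G$ acts on $T$ from the left.

The graph $T$ is a tree \cite[I.4.1, Theorem 7]{serre}. It is connected because $G_1\cup G_2$ generates $G$. A cycle would give a nonempty product of elements taken alternately from $G_1\setminus A$ and $G_2\setminus A$ which lies in $A$, and the Normal Form Theorem \cite[IV.2.6]{l_s} says that there is no such product.

We say that $gG_i$ \emph{lies over} the component of $\Sigma$ of colour $i$ through $Hg$.\footnote{If $X_i$ is empty there is no such component, and the vertices $gG_i$ play no part below.} The factor vertices over a given component form one $H$-orbit.

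Let $p=p_1\cdots p_n$ be a path in $\Sigma$ starting at $v_0$, whose syllables have colours $i_1,\dots,i_n$, and put $g_k=lab(p_1\cdots p_k)$. The \emph{trace} of $p$ is the walk
\[
A,\ G_{i_1},\ g_1A,\ g_1G_{i_2},\ g_2A,\ \dots,\ g_{n-1}G_{i_n},\ g_nA
\]
in $T$. Its $k$-th factor vertex is $g_kG_{i_k}$, and it lies over the component containing $p_k$.

Define the set of \emph{marked} vertices of $T$ by
\[
B=\begin{cases}
\{hA : h\in H\} & \text{if } H\cap A=\{1\},\\
\{hA,\ hG_1,\ hG_2 : h\in H\} & \text{otherwise.}
\end{cases}
\]
Let \fbox{$T_B$} be the convex hull of $B$, that is, the smallest subtree containing $B$. Both $B$ and $T_B$ are $H$-invariant.

\begin{lem}\label{lem:trace}
The trace of a normal loop lies in $T_B$.
\end{lem}

\begin{proof}
Let $h\in H$ be the label of the loop. A trace never backtracks at a midpoint, because colours alternate. It backtracks at its $k$-th factor vertex only if $lab(p_k)\in A$. So if no syllable has its label in $A$, the trace is the geodesic between the marked vertices $A$ and $hA$. Otherwise there is just one syllable and $1\neq h\in H\cap A$. Then the trace is $A,G_i,A$, and these vertices are marked.
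\end{proof}

\section{Reduced Precovers}

We now take the definitions of \cite[Section 6]{me} in turn and express each of them in $T$.

\subsection*{Precovers}

\begin{defin}[\cite{gi_sep}]
A connected pointed graph is a \underline{precover} of $G$ if every path with label $1$ is closed and every component of colour $i$ is a cover of $G_i$. A single vertex without edges is allowed.
\end{defin}

\begin{lem}\label{lem:embed}
Up to isomorphism, the precovers determining $H$ are the connected subgraphs $\Gamma$ of $\Sigma$ which consist of $v_0$ and some components of $\Sigma$ and satisfy $Lab(\Gamma,v_0)=H$. In such a subgraph, every $g$ with $Hg\in V(\Gamma)$ is the label of a path from $v_0$.
\end{lem}

\begin{proof}
Such subgraphs are clearly precovers. Conversely, let $\Gamma$ be a precover determining $H$. For a vertex $v$, let $\mu(v)$ be the set of labels of the paths from the basepoint to $v$. This is a right coset of $H$, since we may prefix any loop to such a path, and two such paths $p,q$ give a loop $p\overline q$. If $\mu(v)=\mu(w)$, there are paths $p$ and $q$ from the basepoint to $v$ and $w$ with the same label. Then $\overline pq$ is closed, so $v=w$.

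An edge labelled $x$ from $v$ to $w$ gives $\mu(w)=\mu(v)x$. At each vertex of a component of colour $i$ there is exactly one outgoing edge for each letter of $X_i^{\pm}$. Hence $\mu$ extends to an embedding in $\Sigma$ which maps components onto components. The last assertion is the definition of $\mu$.
\end{proof}

From now on, ``precover'' means a subgraph $\Gamma\subseteq\Sigma$ as in the lemma. Its set of bichromatic vertices is a union of $A$-orbits. Let \fbox{$T_\Gamma$} be the subgraph of $T$ spanned by
\begin{itemize}
\item the factor vertices lying over components of $\Gamma$, and
\item the midpoints $gA$ such that $Hg$ is bichromatic in $\Gamma$ or lies in $v_0A$.
\end{itemize}
Thus $T_\Gamma$ is $H$-invariant, and $T_\Gamma\subseteq T_{\Gamma'}$ implies $\Gamma\subseteq\Gamma'$. Directly from the definition we have two more properties.
\begin{enumerate}
\item[(a)] Both neighbours of an unmarked midpoint of $T_\Gamma$ belong to $T_\Gamma$.
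\item[(b)] $B\subseteq T_\Gamma$ if and only if $H\cap A=\{1\}$ or $v_0$ is bichromatic in $\Gamma$.
\end{enumerate}

\begin{lem}\label{lem:subtree}
$T_\Gamma$ is a subtree of $T$.
\end{lem}

\begin{proof}
The trace of a path in $\Gamma$ from $v_0$ lies in $T_\Gamma$, except possibly for its last vertex. A marked midpoint is the last vertex of the trace of a loop in $\Gamma$, so it is joined to $A$ in $T_\Gamma$. If $gG_i\in T_\Gamma$, take a path in $\Gamma$ from $v_0$ with label $g$ and append $e\overline e$, where $e$ is an edge of colour $i$ at $Hg$. The penultimate vertex of the resulting trace is $gG_i$, so it too is joined to $A$ in $T_\Gamma$. The remaining vertices are handled by (a).
\end{proof}

\subsection*{Redundant Monochromatic Components}

\begin{defin}[\cite{me}]\label{def:redundant}
A component $C$ of a precover $\Gamma$ is \underline{redundant} in the following two cases.
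\begin{enumerate}
\item[(1)] $C=\Gamma$ and $Lab(C,v_0)=\{1\}$.
\item[(2)] $C\neq\Gamma$ and, for $\vartheta\in VB(C)$ and $K=Lab(C,\vartheta)$, we have
\begin{enumerate}
\item[(i)] $K\leq A$;
\item[(ii)] $VB(C)=\vartheta A$;
\item[(iii)] $v_0\notin V(C)$, or else $v_0\in VB(C)$ and $K=\{1\}$.
\end{enumerate}
\end{enumerate}
\end{defin}

A \emph{leaf} of a tree is a vertex of degree one. The next lemma also shows that the choice of $\vartheta$ above is immaterial.

\begin{lem}\label{lem:leaf}
A component $C$ of $\Gamma$ is redundant if and only if the vertices lying over it are unmarked leaves of $T_\Gamma$.
\end{lem}

\begin{proof}
Let $C$ have colour $i$. Let $P$ be the set of vertices of $C$ which are bichromatic or lie in $v_0A$; it is a union of $A$-orbits. If $C=\Gamma$, put $\vartheta=v_0$. Otherwise take any $\vartheta\in VB(C)$, which exists because $\Gamma$ is connected. Write $\vartheta=Hg$ and $K=Lab(C,\vartheta)$. By $H$-invariance it is enough to consider the vertex $t=gG_i$.

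The neighbours of $t$ in $T_\Gamma$ are the midpoints $gyA$ with $y$ in the set $\{y\in G_i:\vartheta y\in P\}$. This set contains $KA$, with equality exactly when $P=\vartheta A$. So $t$ is a leaf if and only if $K\leq A$ and $P=\vartheta A$.

Next, $t$ is marked if and only if $v_0\in V(C)$ and $H\cap A\neq\{1\}$. If $t$ is a leaf and $v_0\in V(C)$, then $v_0=\vartheta a$ with $a\in A$. Hence $H\cap G_i=a^{-1}Ka\leq A$, and so $H\cap A=a^{-1}Ka$. Therefore $t$ is an unmarked leaf if and only if
\begin{equation}
K\leq A,\qquad P=\vartheta A,\qquad\text{and}\qquad v_0\notin V(C)\ \text{ or }\ K=\{1\}. \tag{$*$}
\end{equation}

If $C=\Gamma$, then $P=v_0A$, and $(*)$ says that $K=\{1\}$. If $C\neq\Gamma$, then $\vartheta A\subseteq VB(C)\subseteq P$. So $P=\vartheta A$ means that $VB(C)=\vartheta A$ and that $v_0$ is bichromatic or outside $C$. In this case $(*)$ is (i)--(iii).
\end{proof}

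\subsection*{Reduced Precovers}

\begin{defin}[\cite{me}]\label{def:reduced}
A precover $\Gamma$ is \underline{reduced} if
\begin{enumerate}
\item[(R1)] none of its components is redundant, and
\item[(R2)] for each component $C$ through $v_0$ with $Lab(C,v_0)\cap A\neq\{1\}$, there is a component $D$ of the other colour through $v_0$ such that $Lab(D,v_0)\cap A=Lab(C,v_0)\cap A$.
\end{enumerate}
\end{defin}

\begin{cor}\label{cor:reduced}
A precover $\Gamma$ is reduced if and only if $T_\Gamma$ contains $B$ and all its leaves are marked.
\end{cor}

\begin{proof}
By (a) and Lemma~\ref{lem:leaf}, condition (R1) says that all leaves are marked. Every component $C$ through $v_0$ has $Lab(C,v_0)\cap A=H\cap A$, and there is such a component when $H\neq\{1\}$. So (R2) says that $v_0$ is bichromatic if $H\cap A\neq\{1\}$. By (b), this means that $B\subseteq T_\Gamma$.
\end{proof}

\section{The Main Theorem}

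\begin{thm}[The Main Theorem]\label{thm:main}
Let $H$ be a subgroup of $G=G_1\ast_A G_2$, and let $\Delta$ be the normal core of $Cayley(G,H)$.
\begin{enumerate}
\item[(1)] $\Delta$ is a reduced precover determining $H$, and it embeds in every reduced precover determining $H$.
\item[(2)] Every reduced precover which determines $H$ and has finitely many monochromatic components is isomorphic to $\Delta$.
\item[(3)] If $H$ is finitely generated, then $\Delta$ has finitely many monochromatic components.
\end{enumerate}
In particular, if $G_1$ and $G_2$ are finite and $H$ is finitely generated, then $\Delta$ is, up to isomorphism, the unique finite reduced precover determining $H$.
\end{thm}

We first identify the tree of $\Delta$. The three assertions are then read off in $T$.

\begin{lem}\label{lem:hull}
$\Delta$ is a precover determining $H$, and $T_\Delta=T_B$.
\end{lem}

\begin{proof}
Suppose that a normal loop has a syllable in a component $C$ of $\Sigma$. Inserting a detour $q\overline q$ inside $C$ into that syllable does not change its label, and $q$ can be chosen to pass through any given edge of $C$. So $C\subseteq\Delta$. Moreover, $\Delta$ is connected, and every $h\in H\setminus\{1\}$ labels a normal loop. Hence $\Delta$ is a precover determining $H$.

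A nontrivial element of $H\cap A$, spelled in either colour, gives a normal loop. So $B\subseteq T_\Delta$ by (b), and $T_B\subseteq T_\Delta$ by Lemma~\ref{lem:subtree}. Conversely, each factor vertex of $T_\Delta$ is an $H$-translate of a vertex on the trace of a normal loop, so it lies in $T_B$ by Lemma~\ref{lem:trace}. By (a), each midpoint of $T_\Delta$ is marked or lies between two such vertices, so it lies in $T_B$ as well.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemmas~\ref{lem:subtree} and~\ref{lem:hull}, every precover $\Gamma$ with $B\subseteq T_\Gamma$ satisfies $T_\Delta=T_B\subseteq T_\Gamma$, and hence contains $\Delta$.

(1) The tree $T_B$ has no unmarked leaf, since deleting one would leave a smaller subtree containing $B$. By Corollary~\ref{cor:reduced}, $\Delta$ is reduced, and every reduced precover $\Gamma$ has $B\subseteq T_\Gamma$ and so contains $\Delta$.

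(2) Let $\Gamma$ be reduced, with finitely many components. Then the factor vertices of $T_\Gamma$ form finitely many $H$-orbits. The distance to $T_B$ is $H$-invariant, so it is bounded on these vertices, and by (a) on all of $T_\Gamma$. Let $t$ be a vertex of $T_\Gamma$ farthest from $T_B$. If $t\notin T_B$, then all neighbours of $t$ in $T$ but one are still farther from $T_B$. So $t$ is an unmarked leaf of $T_\Gamma$, contrary to Corollary~\ref{cor:reduced}. Hence $T_\Gamma=T_B=T_\Delta$, and $\Gamma=\Delta$.

(3) Choose loops in $\Sigma$ whose labels generate $H$, with $\ell<\infty$ syllables in total. Let $\Gamma$ consist of $v_0$, the components of $\Sigma$ through $v_0$, and the components containing these syllables. This is a precover determining $H$, and $B\subseteq T_\Gamma$ by (b). So $\Delta\subseteq\Gamma$, and $\Delta$ has at most $\ell+2$ components.

Finally, a component of colour $i$ has at most $|G_i|$ vertices, which gives the last assertion.
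\end{proof}

We close with two comments on the formulation of the theorem. Neither is used in the proof.

\begin{ex}\label{ex:infinite}
{\rm Let $G=\langle x,y\mid x^4,\ y^6,\ x^2=y^3\rangle=\mathbb Z_4\ast_{\mathbb Z_2}\mathbb Z_6$ and $H=\{1\}$. The normal core is a single vertex. But the whole Cayley graph of $G$ is also a reduced precover determining $H$. All its vertices are bichromatic, and each component has $4$ or $6$ vertices while an $A$-orbit has $2$, so condition (ii) of Definition~\ref{def:redundant} never holds. Thus the finiteness hypothesis in (2) is necessary. It is needed in \cite[Lemma 6.16]{me} for the same reason.

More generally, if $A$ is a proper subgroup of both factors, then $T_\Sigma=T$ has no leaves, so $\Sigma$ is reduced for every $H$. By (1), uniqueness among all reduced precovers then holds exactly when $\Delta=\Sigma$.} \e
\end{ex}

\begin{remark}\label{rem:induced}
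{\rm In \cite{me} the normal core is described both as the union of the normal loops and as the subgraph of $\Sigma$ induced on their vertices. The two descriptions agree if no letter of $X$ represents an element of $A$. To see this, suppose that an edge of colour $i$ from $Hg$ to $Hgx$, with $x\notin A$, has both ends in $\Delta$ but does not belong to $\Delta$. Then $H\neq\{1\}$, and both ends lie in components of $\Delta$ of the other colour $j$. So $T_\Delta$ contains the geodesic $gG_j,\ gA,\ gG_i,\ gxA,\ gxG_j$. This puts the edge in $\Delta$, a contradiction.

If a letter does lie in $A$, the union is the correct definition, since the induced subgraph need not be a precover. For instance, add the letter $z=x^2$ to $X_1$ in Example~\ref{ex:infinite} and take $H=\langle y^2\rangle$. The induced subgraph then has $z$-edges but no $x$-edges.} \e
\end{remark}

\end{document}
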